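\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb{Z}/2}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\cC}{{\mathscr{C}}}
\newcommand{\cT}{{\mathscr{T}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Perf}{{\mathrm{Perf}}}
\newcommand{\MF}{{\mathrm{MF}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\rHH}{{\mathsf{HH}}}
\newcommand{\rHP}{{\mathsf{HP}}}
\newcommand{\rB}{{\mathsf{B}}}
\DeclareMathOperator{\Ddim}{Ddim}

\title[The optimal bound on Jordan blocks]{Non-commutative monodromy: The optimal bound on Jordan blocks in terms of the diagonal dimension}
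\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The periodic cyclic homology of a smooth and proper differential $\ZZ$-graded category over $\C$ carries a connection on the punctured formal disk. Z.~Chen proved that its monodromy is quasi-unipotent, with Jordan blocks of size at most $d+1$ if the diagonal dimension of the category is at most $d$. We show that the largest possible size is exactly $\lfloor d/3\rfloor+1$. The upper bound comes from writing the Hochschild class of the differential as a composition of three ghost maps. It is attained by tensor powers of the category of matrix factorizations of a maximally unipotent semistable degeneration of surfaces, whose diagonal dimensions we compute.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The local monodromy theorem makes two assertions about a degenerating family of smooth projective varieties of dimension $n$ \cite{Lan}. The eigenvalues of the monodromy on the cohomology are roots of unity, and its Jordan blocks have size at most $n+1$. The second bound is optimal. This paper concerns the counterpart of that bound in the Hodge theory of differential graded (dg) categories \cite{KKP}. Our aim is to find its optimal form (Theorem \ref{main} below).

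Let $\cC$ be a smooth and proper differential $\ZZ$-graded category over $\C$. Multiplying the differential $\delta$ of $\cC$ by non-zero scalars gives a family of categories over $\C^*$. The Gauss-Manin connection of this family induces a connection on the periodic cyclic homology $\rHP(\cC)$, a finite-dimensional vector space over $\C((u))$ \cite[Section 2.2.5]{KKP}. We will call it the {\it $u$-connection}. On the cyclic complex it has the form
$$
\nabla=\frac{d}{du}+\frac{\mathscr{U}}{u^2}+\frac{\mathscr{V}+\Gamma}{u}
$$
where $\Gamma$ is a multiple of the length operator, and $\mathscr{U}$, $\mathscr{V}$ are multiples of the contraction with $\delta$ and of the accompanying Cartan homotopy \cite[Section 3.3]{Shk}. The most singular term is thus governed by the class $\kappa=[\delta]$ in Hochschild cohomology. It is a version of the class used in \cite{Kal,Lu} to study formality, and we will call it the {\it Kaledin class}.

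Two examples are worth keeping in mind. If the grading of $\cC$ lifts to a $\mathbb{Z}$-grading, the $u$-connection reduces to the grading operator \cite[Section 3.4]{Shk} and its monodromy is semisimple. If $\cC$ is the category of matrix factorizations of a function, the monodromy is, up to sign, the classical monodromy on the vanishing cohomology \cite{Shk,Ef}. In this case the Jordan blocks can be arbitrarily large.

The first half of the monodromy theorem was recently established in this setting by Chen \cite{Chen}, confirming a conjecture of \cite{KKP}: the $u$-connection has a regular singularity and quasi-unipotent monodromy. The second half requires a notion of dimension. The {\it diagonal dimension} $\Ddim\cC$ is the least number of cones needed to build the diagonal bimodule out of external products of perfect modules, direct sums and summands being allowed \cite{BF,EL}. Generalizing a theorem of Scherk \cite{Sch}, Chen showed that the Jordan blocks have size at most $r$ whenever $\kappa^r=0$. He deduced the bound $\Ddim\cC+1$ \cite[Theorems 1.8 and 1.9]{Chen}, which is, to our knowledge, the best one available in these terms.

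This bound has the same shape as the classical one, but it turns out to be too large by a factor of three. We will prove

\begin{theorem}\label{main}
a) Let $\cC$ be a smooth and proper differential $\ZZ$-graded category over $\C$ with $\Ddim\cC\leq d$. Then every Jordan block of the monodromy of the $u$-connection on $\rHP(\cC)$ has size at most
$$
\left\lfloor \frac{d}{3}\right\rfloor+1.
$$

b) This bound is attained for every $d$. More precisely, for each $m\geq0$ there is a smooth and proper differential $\ZZ$-graded category of diagonal dimension exactly $3m$ whose monodromy has a Jordan block of size $m+1$.
\end{theorem}

Let us explain where the number 3 comes from. A morphism of bimodules is called a {\it ghost} if it vanishes on cohomology. Chen's bound rests on the fact that $\kappa$, viewed as an endomorphism of the diagonal, is a ghost \cite[Section 6.2.1]{Chen}; the link between ghosts and the length of cochains goes back to Katzarkov and Kerr \cite{KK}. Now replace the endomorphism algebra of a generator by its minimal $A_\infty$-model. Rescaling the differential amounts to multiplying the operation $m_k$ by $t^{k-2}$. Hence $\kappa$ is represented, up to sign, by
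$$
m_3+2m_4+3m_5+\ldots
$$
This cochain has no terms of length $0$, $1$ or $2$, whichever generator we start with. As a result, $\kappa$ is a composition of {\it three} ghosts. Together with Chen's generalization of Scherk's theorem, this gives part a).

The examples in part b) are tensor powers of a single category. Let $W$ be a function on a smooth threefold $X$ that defines a projective semistable degeneration of surfaces. We will show that the category $\MF(X,W)$ of matrix factorizations has diagonal dimension at most 3. The strategy is the one by which Rouquier bounded the dimension of the derived category of a smooth variety \cite{Rou}: one resolves the diagonal by external products and shows that a truncation of the resolution splits. For a variety the splitting follows from the vanishing of high Ext groups, an argument that is not available in the $\ZZ$-graded setting. We will instead use two cones to build the diagonal locally, and a third to remove a gluing obstruction which lives on the critical curve of $W$. When the degeneration is maximally unipotent, the vanishing cohomology has a Jordan block of size 2. Part a) then shows that all three cones are needed.

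The results can also be read as lower bounds for the diagonal dimension, an invariant whose computation is non-trivial already for curves \cite{Ol}. For instance, the category of matrix factorizations of an isolated singularity has diagonal dimension at least 3 unless the singularity is quasi-homogeneous. This is discussed in section \ref{applications}.

\bigskip
{\bf Organization of the paper.} Section \ref{formalism} collects what we need about ghosts and the diagonal dimension.

In section \ref{kaledin} we factor the Kaledin class into ghosts and obtain part a) of Theorem \ref{main}.

In section \ref{semistable} we study matrix factorizations on semistable degenerations of surfaces and obtain part b).

Section \ref{applications} contains the applications to singularities and degenerations.

Proofs of the intermediate statements are placed in three appendices, one for each of sections \ref{formalism}--\ref{semistable}.

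\bigskip
{\bf Conventions.} The abbreviation ``dg'' means ``differential $\ZZ$-graded'', dg algebras are unital, and the Koszul sign rule is in force. We write $A^e=A^{op}\otimes A$, and $D(A^e)$ for the derived category of dg bimodules over $A$. Up to the end of section \ref{threeghosts} the ground field is arbitrary; after that it is $\C$.

\section{Formalism of ghosts and the diagonal dimension}\label{formalism}

\subsection{Ghosts}

Let $G$ be an object of a triangulated category. Denote by $\langle G\rangle_1$ the class of direct summands of finite direct sums of shifts of $G$. Inductively, $\langle G\rangle_{n}$ consists of the direct summands of objects $F$ that fit into a triangle $F'\to F\to F''$ with $F'\in\langle G\rangle_{n-1}$ and $F''\in\langle G\rangle_1$. By the octahedral axiom, an extension of an object of $\langle G\rangle_a$ by an object of $\langle G\rangle_b$ belongs to $\langle G\rangle_{a+b}$ \cite{BVdB,Rou}.

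A morphism $\varphi$ is a {\it $G$-ghost} if $\Hom(G[i],\varphi)=0$ for all $i$. The $G$-ghosts form a two-sided ideal. The following statement is the well-known ghost lemma \cite{Kel,Rou}.

\begin{lemma}\label{ghost}
If $F\in\langle G\rangle_n$ then every composition of $n$ $G$-ghosts with source $F$ is zero.
\end{lemma}
\noindent For the {\bf proof}, see section \ref{proofghost}. \hfill $\Box$

\subsection{The diagonal dimension}

Let $\cC$ be a smooth dg category and $\Delta_\cC$ its diagonal bimodule. The diagonal dimension $\Ddim\cC$ is the least $d\geq0$ such that
$$
\Delta_\cC\in\langle G'\boxtimes G\rangle_{d+1}
$$
for some $G'\in\Perf(\cC^{op})$ and $G\in\Perf(\cC)$ \cite{BF,EL}. It is a Morita invariant. A finite direct sum of external products is a direct summand of a single one, so such sums may be used in place of $G'\boxtimes G$. We will need two standard properties.

\begin{lemma}\label{ddim}
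a) If $\Ddim\cC\leq d$ then $\cC$ is Morita equivalent to a dg algebra $A$ such that $A\in\langle A^e\rangle_{d+1}$ in $D(A^e)$.

b) $\Ddim(\cC\otimes\cC')\leq\Ddim\cC+\Ddim\cC'$.
\end{lemma}
\noindent For the {\bf proof}, see section \ref{proofddim}. \hfill $\Box$

\section{The Kaledin class of a dg algebra}\label{kaledin}

\subsection{Twisting cochains and Hochschild cochains}\label{twisting}

Let $(A,\delta)$ be a dg algebra and $(C,b)$ a conilpotent coaugmented dg coalgebra. The space $\Hom(C,A)$ is an algebra under the convolution product $\star$. A {\it twisting cochain} is an odd map $\tau:C\to A$ that vanishes on the coaugmentation and satisfies
\begin{equation}\label{MC}
\delta\tau+\tau b+\tau\star\tau=0.
\end{equation}
It gives rise to a differential on $\Hom(C,A)$,
\begin{equation}\label{partial}
\partial_\tau\varphi=\delta\varphi-(-1)^{|\varphi|}\varphi b+[\tau,\varphi],
\end{equation}
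where the bracket is the super-commutator for $\star$. It also gives rise to the twisted tensor product $A\otimes_\tau C\otimes_\tau A$, a dg bimodule such that
$$
\Hom_{A^e}(A\otimes_\tau C\otimes_\tau A,\,A)=(\Hom(C,A),\partial_\tau).
$$

The basic example is the (non-normalized) bar coalgebra $\rB A=\bigoplus_{n\geq0}(sA)^{\otimes n}$, where $s$ reverses the parity. Its twisting cochain $\pi$ is the projection onto the words of length 1. In this case the twisted tensor product is the bar resolution of $A$, and $(\Hom(\rB A,A),\partial_\pi)$ is the Hochschild cochain complex. Its cohomology is
$$
\rHH^*(A)=\Hom^*_{D(A^e)}(A,A),
$$
and the cup product agrees with composition.

Applying $\delta$ to (\ref{MC}) gives $\delta\pi b=[\pi,\delta\pi]$, that is, $\partial_\pi(\delta\pi)=0$. The cocycle $\delta\pi$ is just $\delta$ regarded as a cochain of length 1. The {\it Kaledin class} of $A$ is
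$$
\kappa=[\delta\pi]\in\rHH^{\mathrm{even}}(A).
$$
Other sign conventions replace $\kappa$ by $-\kappa$, which is immaterial for us.

\subsection{The resolution associated with a minimal model}\label{minimal}

Let $H$ be the cohomology algebra of $A$. By Kadeishvili's theorem \cite{Kad}, whose proof applies verbatim to $\ZZ$-gradings, there is an $A_\infty$-structure $(m_k)_{k\geq2}$ on $H$ extending the product, together with an $A_\infty$-quasi-isomorphism $H\to A$. In the language of coalgebras, this means the following. The tensor coalgebra
$$
C=\bigoplus_{n\geq0}(sH)^{\otimes n}
$$
carries a differential $b=b_2+b_3+\ldots$, where $b_k$ is the coderivation determined by $m_k$. There is also a morphism of dg coalgebras $\Phi:C\to\rB A$ whose linear part $sH\to sA$ is a quasi-isomorphism. Note that $b_k$ lowers the length of words by $k-1$ and vanishes on words of length less than $k$.

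Put $\tau=\pi\Phi$ and $R=A\otimes_\tau C\otimes_\tau A$. The words of length at most $n$ generate a dg sub-bimodule $R_{\leq n}\subset R$. We set $R_{\leq-1}=0$.

\begin{lemma}\label{resolution}
a) The map from $R$ to the bar resolution of $A$ induced by $\Phi$ is a quasi-isomorphism. In particular, $R\cong A$ in $D(A^e)$.

b) For every $p\geq0$ the projection $R/R_{\leq p-1}\to R/R_{\leq p}$ is an $A^e$-ghost.
\end{lemma}
\noindent For the {\bf proof}, see section \ref{proofresolution}. \hfill $\Box$

\subsection{Factorization into three ghosts}\label{threeghosts}

On the resolution $R$ the Kaledin class is represented by $\delta\pi\Phi=\delta\tau$. Let $N:C\to C$ be the operator that multiplies each word by its length. The next formula expresses the invariance of the Kaledin class under $A_\infty$-quasi-isomorphisms (cf. \cite{Kal,Lu}) in the form we need.

\begin{proposition}\label{homotopy} In $\Hom(C,A)$ one has
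\begin{equation}\label{euler}
\partial_\tau(\tau N-\tau)=\delta\tau-\sum_{k\geq3}(k-2)\,\tau b_k.
\end{equation}
\end{proposition}
\noindent For the {\bf proof}, see section \ref{proofhomotopy}. \hfill $\Box$

\medskip

The sum on the right-hand side of (\ref{euler}) vanishes on words of length at most 2. This leads to the main algebraic statement of the paper, in which $A$ is not assumed to be proper.

\begin{theorem}\label{nilpotence}
The Kaledin class of any dg algebra $A$ is a composition of three $A^e$-ghosts. Consequently, if $A\in\langle A^e\rangle_{d+1}$ then $\kappa^{\lfloor d/3\rfloor+1}=0$.
\end{theorem}
\noindent For the {\bf proof}, see section \ref{proofnilpotence}. \hfill $\Box$

\subsection{The bound on Jordan blocks}

The ground field is now $\C$. We will use the following result of Chen.

\begin{theorem}[{\cite[Theorems 1.2 and 1.8]{Chen}}]\label{chen}
Let $A$ be a smooth and proper dg algebra over $\C$. The $u$-connection on $\rHP(A)$ has a regular singularity, and the eigenvalues of its monodromy are roots of unity. If $\kappa^r=0$ in $\rHH^*(A)$ then all Jordan blocks of the monodromy have size at most $r$.
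\end{theorem}

Let $\cC$ be as in Theorem \ref{main} a), and let $A$ be the dg algebra provided by Lemma \ref{ddim} a). It is smooth and proper. The $u$-connections of $\cC$ and $A$ are isomorphic by Morita invariance (see the proof of \cite[Lemma 1.3]{Chen}). Thus, Theorems \ref{nilpotence} and \ref{chen} imply Theorem \ref{main} a).

\section{Matrix factorizations associated with semistable degenerations}\label{semistable}

\subsection{Matrix factorizations on quasi-projective varieties}\label{mf}

Let $X$ be a smooth quasi-projective variety and $W$ a non-constant regular function on $X$ with no critical values other than $0$. A matrix factorization of $W$ is a $\ZZ$-graded vector bundle with an odd endomorphism whose square is $W$. Two matrix factorizations $E$, $F$ give a $\ZZ$-graded complex of vector bundles $\mathcal{H}om(E,F)$. Its cohomology sheaves will be denoted by $\cH^i(E,F)$, $i\in\ZZ$. They are coherent and are supported on the critical locus of $W$. We write $\MF(X,W)$ for the dg category of matrix factorizations. Let us list the known facts about it that we will use.

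\medskip

{\bf (MF1)} \cite{LP} The morphisms in the homotopy category are the hypercohomology of $\mathcal{H}om(E,F)$, computed by the \v{C}ech complex of a finite affine cover. Hence there is a convergent spectral sequence
$$
H^p(X,\cH^q(E,F))\Rightarrow\Hom^{p+q}(E,F),
$$
natural in $E$ and $F$. In particular, $\Hom^*(E,F)=H^0(X,\cH^*(E,F))$ if $X$ is affine.

\medskip

{\bf (MF2)} \cite{Or,EP} The homotopy category is equivalent to the singularity category of $W^{-1}(0)$. Thus, a coherent sheaf annihilated by $W$ defines an object, a short exact sequence of such sheaves defines a triangle, and a sheaf that is perfect over $W^{-1}(0)$ defines the zero object. This correspondence respects flat pull-backs and external products.

\medskip

{\bf (MF3)} \cite{LP,Pr} For two such pairs, the external product gives a Morita equivalence between $\MF(X,W)\otimes\MF(X',W')$ and $\MF(X\times X',W\boxplus W')$. The opposite of $\MF(X,W)$ is $\MF(X,-W)$. Under these identifications the diagonal bimodule corresponds to the structure sheaf of the diagonal in $X\times X$, up to a shift and a twist by a line bundle on one factor. The category $\MF(X,W)$ is smooth, and it is proper if the critical locus of $W$ is proper.

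\medskip

{\bf (MF4)} \cite[Theorem 1.1]{Ef} The $u$-connection on $\rHP(\MF(X,W))$ is the regular singular connection associated with the vanishing cohomology $H^*(W^{-1}(0),\phi_W\C)$ and its monodromy, the latter being multiplied by a sign that depends only on the degree. In particular, the two monodromies have Jordan blocks of the same sizes.

\subsection{Resolving the diagonal}\label{resolving}

Let us call $(X,W)$ a {\it semistable threefold} if $\dim X=3$ and the divisor of $W$ is a reduced simple normal crossing divisor $\sum_iS_i$. The critical locus of $W$ is then the curve
$$
Z=\bigcup_{i<j}S_i\cap S_j,
$$
which we assume to be non-empty. Put $Y=X\times X$ and $w=(-W)\boxplus W$. Let $\cT$ be the homotopy category of $\MF(Y,w)$, and let $\Delta\in\cT$ be the structure sheaf of the diagonal. The sheaf
$$
G=\bigoplus_i\cO_{S_i}\oplus\bigoplus_{i<j}\cO_{S_i\cap S_j}
$$
defines an object of both $\MF(X,-W)$ and $\MF(X,W)$. We set $P=G\boxtimes G\in\cT$. Locally, two cones suffice to build $\Delta$ out of $P$:

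\begin{proposition}\label{local}
Every closed point of $Z$ has an affine neighborhood $U\subset X$ such that $\Delta|_{U\times U}\in\langle P|_{U\times U}\rangle_3$.
\end{proposition}
\noindent For the {\bf proof}, see section \ref{prooflocal}. \hfill $\Box$

\medskip

Fix an ample line bundle $L$ on $X$. By a {\it basic object} of $\cT$ we will mean a finite direct sum of shifts of the objects
$$
P\otimes(L\boxtimes L)^{-a}=(G\otimes L^{-a})\boxtimes(G\otimes L^{-a}),\quad a\geq0.
$$

\begin{lemma}\label{cover}
For every $F\in\cT$ there is a basic object $Q$ and a morphism $Q\to F$ such that $\cH^*(P,Q)\to\cH^*(P,F)$ is surjective.
\end{lemma}
\noindent For the {\bf proof}, see section \ref{proofcover}. \hfill $\Box$

\medskip

Starting from $F_0=\Delta$ and applying the lemma repeatedly, we get triangles
\begin{equation}\label{tower}
Q_i\longrightarrow F_i\stackrel{g_i}{\longrightarrow}F_{i+1},\quad i\geq0,
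\end{equation}
in which $Q_i$ is basic and $\cH^*(P,g_i)=0$. Regard $Z$ as a subvariety of $Y$ via the diagonal embedding. At its generic points, all the maps $g_i$ but the first one vanish:

\begin{proposition}\label{generic}
Let $\eta\in Y$ be the generic point of a component of $Z$. For $i\geq1$, the localization of $g_i$ at $\eta$ is zero in the homotopy category of matrix factorizations over $\cO_{Y,\eta}$.
\end{proposition}
\noindent For the {\bf proof}, see section \ref{proofgeneric}. \hfill $\Box$

\medskip

By Proposition \ref{local} the morphism $g_2g_1g_0$ vanishes locally, so it is given by a class in the first cohomology of a sheaf on the curve $Z$. By Proposition \ref{generic} this class is killed by $g_3$. In this way we obtain

\begin{theorem}\label{three}
If $(X,W)$ is a semistable threefold then $\Ddim\MF(X,W)\leq3$.
\end{theorem}
\noindent For the {\bf proof}, see section \ref{proofthree}. \hfill $\Box$

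\subsection{Maximally unipotent degenerations}

Let $X\to B$ be a projective semistable degeneration of surfaces over a smooth affine curve, with a single singular fiber $X_0$. After shrinking $B$, we may choose an \'etale function on $B$ that vanishes only at the point under $X_0$. Its pull-back $W$ makes $X$ a semistable threefold with projective critical locus. The monodromy $T$ on the second cohomology of a smooth fiber is unipotent. The degeneration is {\it maximally unipotent} if $(T-1)^2\neq0$.

Such degenerations exist. Take a family of elliptic curves $E_t$ acquiring a node, and apply the semistable reduction theorem \cite{KKMS} to the family $E_t\times E_t$. The monodromy has a Jordan block of size 3 on $H^1(E_t)\otimes H^1(E_t)$, and this persists after a finite base change.

\begin{proposition}\label{blocks}
If the degeneration is maximally unipotent then, for every $m\geq1$, the monodromy of the $u$-connection of $\MF(X,W)^{\otimes m}$ has a Jordan block of size at least $m+1$.
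\end{proposition}
\noindent For the {\bf proof}, see section \ref{proofblocks}. \hfill $\Box$

\medskip

The category $\MF(X,W)^{\otimes m}$ is smooth and proper by (MF3). By Theorem \ref{three} and Lemma \ref{ddim} b), its diagonal dimension $d$ is at most $3m$. If $j$ is the size of its largest Jordan block, then Proposition \ref{blocks} and Theorem \ref{main} a) give
$$
m+1\leq j\leq\lfloor d/3\rfloor+1\leq m+1.
$$
All of these are therefore equalities, which proves

\begin{corollary}\label{exact}
For a maximally unipotent semistable degeneration of surfaces, the category $\MF(X,W)^{\otimes m}$ has diagonal dimension $3m$, and the largest Jordan block of its monodromy has size $m+1$.
\end{corollary}

This is Theorem \ref{main} b); for $m=0$ one takes the ground field. In view of Theorem \ref{chen}, the same examples show that the exponent in Theorem \ref{nilpotence} cannot be lowered.

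\section{Applications of Theorems \ref{main} and \ref{nilpotence}}\label{applications}

A quasi-unipotent operator whose Jordan blocks all have size 1 has finite order. Hence Theorem \ref{main} and Corollary \ref{exact} yield

\begin{corollary}
The monodromy of a smooth and proper dg category of diagonal dimension at most $2$ has finite order. This fails in diagonal dimension $3$.
\end{corollary}

Next, let $f\in\C\{x_1,\ldots,x_n\}$ have an isolated critical point at the origin, with $f(0)=0$. Let $J(f)$ be its Jacobian ideal and $\MF(f)$ the dg category of matrix factorizations over $\C[[x_1,\ldots,x_n]]$. By \cite{Dyck}, this category is smooth and proper. Moreover, multiplication by functions identifies its Hochschild cohomology with the Jacobian algebra of $f$.

Choose a generator $(E,D)$ as in Lemma \ref{ddim} a) and put $A=\End(E)$, so that $\delta=[D,-]$ and $D^2=f$. Viewing $D$ as a Hochschild cochain of length 0, we find from (\ref{partial}) that
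$$
\partial_\pi D=\delta(D)+[\pi,D]=2f+\delta\pi.
$$
Thus $\kappa=-2f$. Recall also K.~Saito's theorem: $f\in J(f)$ if and only if $f$ is quasi-homogeneous in suitable coordinates \cite{Sa}. Theorem \ref{nilpotence} now gives

\begin{corollary}\label{BS}
If $f^k\notin J(f)$ then $\Ddim\MF(f)\geq3k$. In particular, if $\Ddim\MF(f)\leq2$ then $f$ is quasi-homogeneous in suitable coordinates.
\end{corollary}

For example, the monodromy of Malgrange's singularity
$$
f=(x_1\cdots x_n)^2+x_1^{2n+2}+\ldots+x_n^{2n+2}
$$
has a Jordan block of size $n$ \cite{Mal}, so $f^{n-1}\notin J(f)$ by \cite{Sch}. Therefore $\Ddim\MF(f)\geq3(n-1)$. By contrast, the diagonal dimension of a smooth variety of dimension $n$ never exceeds $2n$ \cite{BF}. We see that for $n\geq4$ this bound does not extend to matrix factorizations in $n$ variables. We have not determined the exact diagonal dimension in these examples.

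\appendix

\section{Proofs for Section \ref{formalism}}

\subsection{Proof of Lemma \ref{ghost}}\label{proofghost}

For $n=1$ this is the definition of a ghost. Since ghosts form an ideal, the assertion passes to direct summands. So we may assume that there is a triangle $F'\to F\to F''$ with $F'\in\langle G\rangle_{n-1}$ and $F''\in\langle G\rangle_1$. By induction, the composition of the first $n-1$ ghosts vanishes on $F'$, hence factors through $F''$. The last ghost annihilates every morphism from $F''$.

\subsection{Proof of Lemma \ref{ddim}}\label{proofddim}

\noindent{\it Part a):} Suppose $\Delta_\cC\in\langle G'\boxtimes G\rangle_{d+1}$ and put $E=G\oplus(G')^\vee$, where $\vee$ is the duality between perfect left and right modules. Then $G'\boxtimes G$ is a direct summand of $E^\vee\boxtimes E$, so $\Delta_\cC\in\langle E^\vee\boxtimes E\rangle_{d+1}$. Tensoring an arbitrary $\cC$-module with $\Delta_\cC$ shows that it lies in the localizing subcategory generated by $E$. Thus $E$ is a compact generator, and $\cC$ is Morita equivalent to $A=\End(E)$. The induced equivalence of bimodule categories takes $\Delta_\cC$ to $A$ and $E^\vee\boxtimes E$ to $A^e$.

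\medskip

\noindent{\it Part b):} By part a), we may work with dg algebras $A\in\langle A^e\rangle_{d+1}$ and $A'\in\langle A'^e\rangle_{d'+1}$. In the definition of $\langle G\rangle_n$ it suffices to pass to direct summands once, at the end \cite[Section 2.2]{BVdB}. Also, a morphism in $D(A^e)$ from a free bimodule is represented by a chain map. Hence $A$ is a direct summand, in $D(A^e)$, of a dg bimodule $M$ with a filtration
$$
0=M_{-1}\subset M_0\subset\ldots\subset M_d=M
$$
whose quotients are finite direct sums of shifts of $A^e$. Choose $M'$ for $A'$ in the same way. Then $A\otimes A'$ is a direct summand of $M\otimes M'$. The sub-bimodules $\sum_{i+j=k}M_i\otimes M'_j$, $0\leq k\leq d+d'$, filter $M\otimes M'$ with finite free quotients.

\section{Proofs for Section \ref{kaledin}}

\subsection{Proof of Lemma \ref{resolution}}\label{proofresolution}

Write the differential of $R$ as $D_0+D_1+\ldots$, where $D_j$ lowers the length by $j$. Since $b$ has no length-preserving part, $D_0$ is the differential of the two factors $A$ in
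$$
\gr_nR=A\otimes(sH)^{\otimes n}\otimes A.
$$
The cohomology of $\gr_nR$ is therefore $H\otimes(sH)^{\otimes n}\otimes H$. The operator $D_1$ is made of $b_2$ and the restriction of $\tau$ to $sH$. It induces on these spaces the differential of the bar resolution of the unital algebra $H$. That complex is exact in all lengths $n\geq1$.

\medskip

\noindent{\it Part a):} The map preserves the length filtrations, which are exhaustive and bounded below. On the $n$th graded piece it is induced by the $n$th tensor power of the quasi-isomorphism $sH\to sA$. Hence it is a quasi-isomorphism.

\medskip

\noindent{\it Part b):} We must show that the projection vanishes on cohomology. It is enough to check that every cycle $z$ of $R/R_{\leq p-1}$ is homologous to one of length $p$.

Write $z=z_p+\ldots+z_n$ according to length, and suppose $n>p$. The components of length $n$ and $n-1$ of the differential of $z$ vanish:
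$$
D_0z_n=0,\qquad D_1z_n+D_0z_{n-1}=0.
$$
So the class of $z_n$ is a cycle in the bar resolution of $H$. By exactness, there are $y\in\gr_{n+1}R$ and $y'\in\gr_nR$ with $D_0y=0$ and $z_n=D_1y+D_0y'$. Subtracting the differential of $y+y'$ from $z$ gives a cycle of length at most $n-1$. We conclude by induction on $n$.

\subsection{Proof of Proposition \ref{homotopy}}\label{proofhomotopy}

The operator $N$ is an even coderivation of $C$, so
$$
(\tau\star\tau)N=(\tau N)\star\tau+\tau\star(\tau N)=[\tau,\tau N].
$$
Composing (\ref{MC}) with $N$ therefore gives $\delta\tau N+[\tau,\tau N]=-\tau bN$. Since $Nb_k-b_kN=-(k-1)b_k$, we obtain
$$
\partial_\tau(\tau N)=\delta\tau N+\tau Nb+[\tau,\tau N]=\tau(Nb-bN)=-\sum_{k\geq2}(k-1)\,\tau b_k.
$$
Using (\ref{MC}) once more,
$$
\partial_\tau\tau=\delta\tau+\tau b+2\,\tau\star\tau=-\delta\tau-\sum_{k\geq2}\tau b_k.
$$
The difference of these two equalities is (\ref{euler}); the terms with $k=2$ cancel.

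\subsection{Proof of Theorem \ref{nilpotence}}\label{proofnilpotence}

By Lemma \ref{resolution} a) and Proposition \ref{homotopy}, $\kappa$ is represented by the morphism of dg bimodules $R\to A$ that corresponds to the cocycle $\sum_{k\geq3}(k-2)\tau b_k$. This morphism vanishes on $R_{\leq2}$. Hence $\kappa$ factors in $D(A^e)$ as
$$
A\cong R\longrightarrow R/R_{\leq0}\longrightarrow R/R_{\leq1}\longrightarrow R/R_{\leq2}\longrightarrow A.
$$
The first three arrows are ghosts by Lemma \ref{resolution} b), and the last one can be absorbed into the third.

It follows that $\kappa^r$ is a composition of $3r$ ghosts with source $A$. For $r=\lfloor d/3\rfloor+1$ we have $3r\geq d+1$. If $A\in\langle A^e\rangle_{d+1}$ then $A\in\langle A^e\rangle_{3r}$, and $\kappa^r=0$ by Lemma \ref{ghost}.

\section{Proofs for Section \ref{semistable}}

\subsection{Proof of Proposition \ref{local}}\label{prooflocal}

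Let $p\in S_i\cap S_j$. We claim that $p$ has an affine neighborhood $U$ with an \'etale map $(x,y,z):U\to\bA^3$ such that $W=xyz$, and $x$, $y$ are equations of $S_i\cap U$, $S_j\cap U$.

If $p$ is a triple point, take local equations of the three components and absorb a unit into one of them. Otherwise write $W=x_0y$ near $p$, with $x_0$, $y$ local equations of $S_i$, $S_j$. Choose $z$ such that $z(p)=1$ and $dx_0,dy,dz$ are independent at $p$, and put $x=x_0/z$. This proves the claim.

Let $\cO$ be the ring of functions on $U\times U$. Denote the coordinates on the first factor by $x',y',z'$, so that $w=xyz-x'y'z'$. Put
$$
V=\cO/(x-x',\,y-y').
$$
In $V$ we have $w=xy(z-z')$. Consider the following sequences of $\cO/(w)$-modules:
\begin{gather}
0\longrightarrow V/(xy)\xrightarrow{\,z-z'\,}V/(w)\longrightarrow V/(z-z')\longrightarrow0,\label{seq1}\\
0\longrightarrow V/(xy)\longrightarrow V/(x)\oplus V/(y)\longrightarrow\cO/(x,y,x',y')\longrightarrow0,\label{seq2}\\
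0\longrightarrow\cO/(x,x')\xrightarrow{\,y-y'\,}\cO/(x,x')\longrightarrow V/(x)\longrightarrow0,\label{seq3}\\
0\longrightarrow\cO/(y,y')\xrightarrow{\,x-x'\,}\cO/(y,y')\longrightarrow V/(y)\longrightarrow0.\label{seq4}
\end{gather}
They are exact when $U=\bA^3$, hence in general by flatness. By (MF2) they give triangles.

The modules $\cO/(x,x')$, $\cO/(y,y')$ and $\cO/(x,y,x',y')$ are direct summands of $P|_{U\times U}$. By (\ref{seq3}) and (\ref{seq4}), $V/(x)\oplus V/(y)$ lies in $\langle P|_{U\times U}\rangle_2$. By (\ref{seq2}), $V/(xy)$ lies in $\langle P|_{U\times U}\rangle_3$.

Since $w$ is a non-zero-divisor in both $\cO$ and $V$, the Koszul complex of $x-x'$, $y-y'$ over $\cO/(w)$ resolves $V/(w)$. So the middle term of (\ref{seq1}) is perfect, and $V/(z-z')$ is isomorphic to a shift of $V/(xy)$. Finally, $V/(z-z')$ is the ring of functions on $U\times_{\bA^3}U$. The diagonal is open and closed in this scheme because $U\to\bA^3$ is \'etale and separated. Hence $\Delta|_{U\times U}$ is a direct summand of $V/(z-z')$.

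\subsection{Proof of Lemma \ref{cover}}\label{proofcover}

The bundle $L\boxtimes L$ is ample, so $Y$ is covered by finitely many affine open sets $Y_\sigma=\{\sigma\neq0\}$, where $\sigma$ is a section of a positive power $(L\boxtimes L)^c$. Localizing the \v{C}ech complex in (MF1) gives
$$
H^0(Y_\sigma,\cH^*(P,F))=\varinjlim_a\,\Hom^*\bigl(P\otimes(L\boxtimes L)^{-ac},F\bigr),
$$
the transition maps being multiplication by $\sigma$. For each $\sigma$, choose finitely many homogeneous generators of the module on the left and lift them to morphisms on the right. The direct sum of all these morphisms is the required map $Q\to F$.

\subsection{Proof of Proposition \ref{generic}}\label{proofgeneric}

We begin with a local statement. A matrix factorization over a local ring is {\it reduced} if the entries of its differential lie in the maximal ideal.

\begin{lemma}\label{free}
Let $S$ be a regular local ring, and let $E$, $F$ be matrix factorizations of an element of its maximal ideal. Suppose that $E$ is non-zero and reduced, and that $\Lambda=\Hom^*(E,E)$ is purely even. If $\Hom^0(E,F)$ and $\Hom^1(E,F)$ are free $\Lambda$-modules, then $F$ is homotopy equivalent to a finite direct sum of shifts of $E$.
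\end{lemma}

\noindent{\bf Proof.} Bases of the two modules define a morphism from a finite direct sum of shifts of $E$ to $F$. Its cone $F'$ satisfies $\Hom^*(E,F')=0$. After splitting off a contractible summand we may assume that $F'$ is reduced.

The complex of morphisms from $E$ to $F'$ is then an acyclic complex of free $S$-modules whose differential has entries in the maximal ideal. By the long exact sequence, it stays acyclic when we divide successively by the members of a regular system of parameters. Over the residue field its differential is zero, so its rank is zero. Hence $F'=0$. \hfill $\Box$

\medskip

Let $\xi\in X$ be the generic point of the component of $Z$ in question, so that $\eta$ is its image under the diagonal embedding. Near $\xi$ we have $W=xy$, where $x$, $y$ are local equations of two components $S_i$, $S_j$. Let $K$ be the rank one factorization $(x,y)$ of $W$, and $K'$ the factorization $(x,-y)$ of $-W$. Since $x,y$ is a regular sequence,
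$$
\cH^0(K,K)=\cO_Z,\qquad\cH^1(K,K)=0
$$
near $\xi$, and likewise for $K'$. The ring $\cO_{Z,\xi}$ is a field. By Lemma \ref{free}, the localization of $G$ at $\xi$ is a direct sum of shifts of $K$ (or of $K'$, if $G$ is viewed as a factorization of $-W$). This sum is non-zero because $G$ contains $\cO_{S_i}$.

Let $E$ be the localization of $K'\boxtimes K$ at $\eta$. Both projections send $\eta$ to $\xi$. Hence $P_\eta$ is a non-zero direct sum of shifts of $E$, and every $(Q_i)_\eta$ is a direct sum of shifts of $E$. By the K\"unneth formula,
$$
\Lambda=\Hom^*(E,E)=\cO_{Z\times Z,\,\eta}
$$
is purely even. It is a discrete valuation ring, being the local ring of a surface at the generic point of a curve along which the surface is generically smooth.

Since $\cH^*(P,g_i)=0$, all the maps $(g_i)_\eta$ are $E$-ghosts. Let $i\geq1$. The triangle (\ref{tower}) with index $i-1$ gives an embedding
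$$
\Hom^*(E,(F_i)_\eta)\hookrightarrow\Hom^{*+1}(E,(Q_{i-1})_\eta).
$$
The target is a free $\Lambda$-module of finite rank, and therefore so is the source. By Lemma \ref{free}, $(F_i)_\eta$ is a direct sum of shifts of $E$. The $E$-ghost $(g_i)_\eta$ must then be zero.

\subsection{Proof of Theorem \ref{three}}\label{proofthree}

For any $F\in\cT$ the sheaves $\cH^q(\Delta,F)$ are supported on the intersection of the diagonal with the critical locus $Z\times Z$ of $w$, that is, on the curve $Z$. Their cohomology thus vanishes in degrees greater than 1. The spectral sequence in (MF1) reduces to an exact sequence, natural in $F$:
\begin{equation}\label{twostep}
0\longrightarrow H^1(Y,\cH^1(\Delta,F))\longrightarrow\Hom^0(\Delta,F)\longrightarrow H^0(Y,\cH^0(\Delta,F))\longrightarrow0.
\end{equation}

Consider $\varphi=g_2g_1g_0:\Delta\to F_3$. Let $U$ be as in Proposition \ref{local}. As $U\times U$ is affine and $\cH^*(P,g_i)=0$, the restrictions of the $g_i$ to $U\times U$ are $P|_{U\times U}$-ghosts. By Proposition \ref{local} and Lemma \ref{ghost}, $\varphi|_{U\times U}=0$. The sets $U\times U$ cover $Z$, so the image of $\varphi$ in $H^0(Y,\cH^0(\Delta,F_3))$ is zero. By (\ref{twostep}),
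$$
\varphi\in H^1(Y,\cH^1(\Delta,F_3)).
$$

By naturality of (\ref{twostep}), $g_3\varphi$ is the image of $\varphi$ under the map on $H^1$ induced by
$$
\cH^1(\Delta,g_3):\cH^1(\Delta,F_3)\longrightarrow\cH^1(\Delta,F_4).
$$
By Proposition \ref{generic}, this morphism of coherent sheaves vanishes at the generic points of $Z$. Its image therefore has finite support, and so has no first cohomology. We conclude that $g_3g_2g_1g_0=0$.

Complete this composition to a triangle $M\to\Delta\to F_4$. By (\ref{tower}) and the octahedral axiom,
$$
M\in\langle Q_0\oplus Q_1\oplus Q_2\oplus Q_3\rangle_4.
$$
Since $\Delta\to F_4$ is zero, $\Delta$ is a direct summand of $M$. The $Q_i$ are finite direct sums of external products, so (MF3) gives $\Ddim\MF(X,W)\leq3$.

\subsection{Proof of Proposition \ref{blocks}}\label{proofblocks}

Let $X_t$ be a smooth fiber near $X_0$. Since the family is projective, there is a monodromy-equivariant exact sequence
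$$
H^2(X_0,\C)\longrightarrow H^2(X_t,\C)\longrightarrow H^2(X_0,\phi_W\C),
$$
in which the monodromy acts trivially on the first term. Choose $v\in H^2(X_t,\C)$ with $(T-1)^2v\neq0$. Then $(T-1)v$ is not invariant, so it does not come from $H^2(X_0,\C)$. Hence the monodromy on the image of the second map is unipotent and non-trivial. It follows that $H^*(X_0,\phi_W\C)$ contains an invariant plane $\Pi$ on which the monodromy is a unipotent Jordan block of size 2.

By (MF3), $\MF(X,W)^{\otimes m}$ is Morita equivalent to $\MF(X^m,W^{\boxplus m})$. The vanishing cycles of $W^{\boxplus m}$ are supported on $Z^m\subset X_0^m$. By the Sebastiani-Thom isomorphism \cite{Mas} and the K\"unneth formula, their cohomology is $H^*(X_0,\phi_W\C)^{\otimes m}$ up to a shift, and the monodromy is the tensor product of the monodromies. On the invariant subspace $\mathrm{Sym}^m\Pi\subset\Pi^{\otimes m}$ it is a single Jordan block of size $m+1$. It remains to apply (MF4).

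\end{document}
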